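\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,enumerate}
\usepackage{parskip}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Descent of singular Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hulek and Sch\"utt proved that the Enriques quotients of a singular K3 surface of discriminant $d$ can be defined over the ring class field $H(d)$.
We give a short proof by Galois descent which treats all these surfaces at once.
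It needs neither elliptic fibrations nor the reciprocity law of complex multiplication.
The resulting models also confirm a conjecture of Hulek and Sch\"utt on N\'eron-Severi groups.
\end{abstract}

\maketitle

\section{Introduction}

A complex K3 surface is called \emph{singular} if it has Picard number $20$, and the same word is used for the Enriques surfaces that it covers.
Such surfaces can be defined over number fields.
Their arithmetic is governed by elliptic curves with complex multiplication (CM), to which they are linked by a construction of Shioda and Inose \cite{SI}.

This note is about fields of definition.
For a discriminant $d<0$, let $\OO$ be the quadratic order of discriminant $d$.
Its ring class field is $H(d)=\Q(\sqrt d,j(\C/\OO))$ \cite[Thm.~11.1]{C}.
Sch\"utt showed that singular K3 surfaces of discriminant $d$ can be defined over $H(d)$ \cite{S-fields}.
Our aim is a simple proof of the extension to Enriques surfaces:

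\begin{Theorem}[Hulek--Sch\"utt {\cite[Thm.~1.1]{HS}}]
\label{thm}
Every Enriques quotient $Y$ of a singular K3 surface $X$ of discriminant $d$ has a model over $H(d)$.
\end{Theorem}

The difficulty is to find a model of $X$ over $H(d)$ with trivial Galois action on $\NS(X)$.
Hulek and Sch\"utt obtain one by twisting the Weierstrass equation of Inose's pencil.
They distinguish cases by the rank and the automorphisms of the Mordell-Weil lattice, pass to two fibrations on a Kummer surface, and come back from $H(4d)$ to $H(d)$ by an argument which depends on the degree of this extension.
The case of Mordell-Weil rank two can be shortened with a later result of Kumar and Kuwata \cite[Prop.~3.2]{KK}.
It turns isogenies into sections over the same field, using an explicit change of coordinates and Shioda's height computation.

A second approach starts from the main theorem of complex multiplication for K3 surfaces, due to Rizov \cite{R}.
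From this theorem Taelman derives a description of the models of a CM K3 surface in terms of Galois representations \cite{T}.
Valloni combines it with the Torelli theorem to descend K3 surfaces with CM by a maximal order to class fields defined by id\`eles \cite{V}.
For singular K3 surfaces of fundamental discriminant $d$, he identifies his field with $H(d)$ directly.

Our proof has two steps.
In Section \ref{s:descent} we reduce Theorem \ref{thm} to finding isomorphisms $X\to X^\sigma$ which act like $\sigma$ on divisors and on a $2$-form (Proposition \ref{Prop:descent}).
In Section \ref{s:SI} we construct them by gluing an isometry of N\'eron-Severi lattices to one of transcendental lattices.
This way of producing descent data is the one used by Valloni.
The reduction of a question on conjugates of $X$ to an abelian surface through \cite{SI} occurs in Rizov's work, and our treatment of the involution follows \cite[Prop.~2.1]{HS}.

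The new point is that the gluing condition can be verified by conjugating a divisor class on the Kummer surface (see \ref{ss:proof}).
This replaces the equations, Mordell-Weil lattices and case distinctions of the first approach, as well as the \'etale cohomology and class field theory of the second.
We rely on three classical results: the Torelli theorem, Weil's descent theorem, and the existence of the Shioda-Inose structure over $\C$.

Section \ref{s:Gal} is not needed for Theorem \ref{thm}.
There we examine the Galois action on $\NS(Y)$, torsion included, and obtain:

\begin{Theorem}
\label{thm2}
The model in Theorem \ref{thm} can be chosen so that $\NS(Y)$ is defined over $H(4d)$.
\end{Theorem}

This is \cite[Conj.~6.11]{HS}.
It was proved there for the involutions of base change type which come from the Shioda-Inose structure.
We are not aware of an earlier proof in general.

\section{Descent of K3 surfaces}
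\label{s:descent}

After fixing notation, we give a criterion for a singular K3 surface to descend together with all its Enriques quotients.
All surfaces are smooth and projective, and all fields lie in $\C$.

\subsection{Lattices}
\label{ss:lattices}

Let $S$ be a complex K3 or abelian surface.
The lattice $H^2(S,\Z)$ is unimodular.
It contains the N\'eron-Severi lattice $\NS(S)$ and the transcendental lattice $T(S)=\NS(S)^\perp$ as primitive sublattices, and
\[
H^2(S,\Q)=\NS(S)_\Q\oplus T(S)_\Q.
\]
We call a rational class \emph{integral} if it lies in $H^2(S,\Z)$.
Any linear form on a primitive sublattice extends to $H^2(S,\Z)$, where it is represented by an integral class.
So the images of the two orthogonal projections are the dual lattices:
\begin{equation}
\label{eq:proj}
H^2(S,\Z)\twoheadrightarrow \NS(S)^\vee,\qquad H^2(S,\Z)\twoheadrightarrow T(S)^\vee.
\end{equation}
The surface $S$ is \emph{singular} if $T(S)$ has rank two.
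Its \emph{discriminant} is then $d=\det\NS(S)=-\det T(S)$, and $T(S)_\C$ is spanned by $\eta$ and $\bar\eta$ for any non-zero regular $2$-form $\eta$.

\begin{Theorem}[Torelli theorem {\cite{PSS}, \cite[Thm.~7.5.3]{H}}]
\label{Thm:Torelli}
Let $X_1,X_2$ be complex K3 surfaces.
A Hodge isometry $H^2(X_1,\Z)\to H^2(X_2,\Z)$ which sends some ample class to an ample class equals $f_*$ for a unique isomorphism $f:X_1\to X_2$.
\end{Theorem}

In particular, an isomorphism of singular K3 surfaces is determined by its effect on $\NS$ and on one non-zero regular $2$-form.
We refer to this as \emph{rigidity}.

\subsection{Conjugate surfaces}

For a field $L$ write $G_L=\Aut(\C/L)$.
Applying $\sigma\in\Aut(\C)$ to coefficients turns a surface $S$ into a surface $S^\sigma$, so that $(S^\mu)^\sigma=S^{\sigma\mu}$.
We use the same notation for maps, divisors and regular forms.
The map $D\mapsto D^\sigma$ is an isometry $\NS(S)\to\NS(S^\sigma)$, which we extend $\Q$-linearly.
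It preserves ampleness and is compatible with push-forward and pull-back.
In particular, the conjugates of a singular K3 surface are singular K3 surfaces of the same discriminant.

A model of $S$ over $L$ identifies $S^\sigma$ with $S$ for all $\sigma\in G_L$.
A map or a form is then defined over $L$ if and only if it is fixed by $G_L$.
As in \cite{HS}, we call $\NS(S)$ \emph{defined over $L$} if the Galois action on it is trivial.
Here it does not matter whether one works over $\C$ or over $\bar L$, since the N\'eron-Severi groups agree.

\begin{Theorem}[Weil {\cite{W}}, see {\cite[Thm.~1.1]{M}}]
\label{Thm:Weil}
Let $S$ be a complex projective variety and $L$ a number field.
Let $f_\sigma:S\to S^\sigma$ $(\sigma\in G_L)$ be isomorphisms such that
\begin{enumerate}[(i)]
\item
$f_{\sigma\mu}=(f_\mu)^\sigma\circ f_\sigma$ for all $\sigma,\mu\in G_L$;
\item
for some model of $S$ over a finitely generated extension $M$ of $L$, the map $f_\sigma$ is the identity for all $\sigma\in G_M$.
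\end{enumerate}
Then $S$ has a model over $L$ for which every $f_\sigma$ is the identity.
\end{Theorem}

\subsection{Enriques quotients}

By rigidity, both of Weil's conditions are automatic once we keep track of a $2$-form.

\begin{Proposition}
\label{Prop:descent}
Let $X$ be a singular K3 surface with a regular $2$-form $\eta\neq0$, and let $L$ be a number field.
Suppose that for each $\sigma\in G_L$ there is an isomorphism $f_\sigma:X\to X^\sigma$ with
\begin{equation}
\label{eq:f}
(f_\sigma)_*\eta=\eta^\sigma\qquad\text{and}\qquad (f_\sigma)_*D=D^\sigma\quad\text{for all } D\in\NS(X).
\end{equation}
Then $X$ has a model over $L$ for which $\eta$, $\NS(X)$ and all involutions of $X$ are defined over $L$.
In particular, every Enriques quotient of $X$ has a model over $L$.
\end{Proposition}

\begin{proof}
Both $f_{\sigma\mu}$ and $(f_\mu)^\sigma\circ f_\sigma$ send $\eta$ to $\eta^{\sigma\mu}$ and each $D$ to $D^{\sigma\mu}$.
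By rigidity they are equal.
Next choose a finitely generated extension $M$ of $L$ over which $X$, $\eta$ and finitely many divisors generating $\NS(X)$ are defined.
For $\sigma\in G_M$ the identity satisfies \eqref{eq:f}, so it equals $f_\sigma$.
Theorem \ref{Thm:Weil} now gives a model over $L$, and on this model \eqref{eq:f} reads $\eta^\sigma=\eta$ and $D^\sigma=D$.

Let $\iota$ be an involution of $X$, so that $\iota_*\eta=\pm\eta$.
For $\sigma\in G_L$ we have
\[
\iota^\sigma_*\eta=(\iota_*\eta)^\sigma=\iota_*\eta,\qquad
\iota^\sigma_*D=(\iota_*D)^\sigma=\iota_*D.
\]
Rigidity gives $\iota^\sigma=\iota$.
Hence $\iota$ and the quotient $X\to X/\iota$ are defined over $L$.
\end{proof}

Theorem \ref{thm} therefore follows from the next statement, which is proved in Section \ref{s:SI}.

\begin{Theorem}
\label{Thm:iso}
A singular K3 surface $X$ of discriminant $d$ carries a regular $2$-form $\eta\neq0$ such that, for every $\sigma\in G_{H(d)}$, some isomorphism $f_\sigma:X\to X^\sigma$ satisfies \eqref{eq:f}.
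\end{Theorem}

\section{Conjugates of singular K3 surfaces}
\label{s:SI}

We shall compare $X$ with its conjugates inside the cohomology of one fixed Kummer surface.
We first recall this surface and prove two elementary lemmas.

\subsection{Shioda-Inose structure}

Let $X$ be a singular K3 surface, and let
$\left(\begin{smallmatrix}2a&b\\ b&2c\end{smallmatrix}\right)$
be the Gram matrix of an oriented basis of $T(X)$.
Thus $d=b^2-4ac$.
Put
\[
\tau=\frac{-b+\sqrt d}{2a},\quad \tau'=\frac{b+\sqrt d}{2},\qquad
E=\C/(\Z+\Z\tau),\quad E'=\C/(\Z+\Z\tau').
\]

\begin{Theorem}[Shioda--Mitani \cite{SM}, Shioda--Inose \cite{SI}]
\label{Thm:SI}
The abelian surface $A=E\times E'$ is singular of discriminant $d$, and its Kummer surface $X'=\Km(A)$ is singular of discriminant $4d$.
There is a rational map $q:X\dashrightarrow X'$ of degree two.
\end{Theorem}

We write $p:A\dashrightarrow X'$ for the Kummer quotient, which also has degree two.
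Theorem \ref{Thm:SI} is a statement over $\C$, and we need no further information about $q$.

\subsection{The abelian surface}

The field $H(d)$ enters the proof only through the following lemma (compare \cite[\S4]{HS}).

\begin{Lemma}
\label{Lem:A}
The abelian surface $A$ has a model over $H(d)$ with $\NS(A)$ defined over $H(d)$.
\end{Lemma}

\begin{proof}
The lattice $\Z+\Z\tau'$ is the order $\OO$ of discriminant $d$.
So $j(E')\in H(d)$, and we can fix a model of $E'$ over $H(d)$.
An endomorphism of $E'$ is determined by the scalar by which it acts on an invariant differential.
This scalar lies in $\OO\subset H(d)$, so all endomorphisms are defined over $H(d)$.

We have $\tau'=a\tau+b$ and $\tau\tau'=-c$.
Hence $az\in\OO$ means that $z=k/a+l\tau$ with $k,l\in\Z$.
For such $z$, the number $\tau'z=(k/a)\tau'-lc$ lies in $\OO$ if and only if $a\mid k$.
Thus
\begin{equation}
\label{eq:E}
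\Z+\Z\tau=\{z\in\C:\ az\in\OO,\ \tau'z\in\OO\},
\end{equation}
that is, $E=E'/(\ker a\cap\ker\tau')$.
This defines $E$ and an isogeny $\phi:E'\to E$ over $H(d)$.
The torsion-free group $\NS(A)\cong\Z^2\oplus\Hom(E',E)$ is spanned over $\Q$ by the two factors and the graphs of $\phi$ and $\phi\circ\tau'$.
These four curves are defined over $H(d)$.
\end{proof}

We fix this model of $A$.
Then $X'$ and $p$ are defined over $H(d)$ too, as they arise by blowing up the subscheme $A[2]$ and dividing by $-1$.

\subsection{Maps of degree two}

Let $S$ be a singular K3 or abelian surface of discriminant $d$, and let $g:S\dashrightarrow X'$ be any rational map of degree two.
Choose a sequence of blow-ups $\beta:\tilde S\to S$ such that $\tilde g=g\circ\beta$ is a morphism.
On $H^2(\,\cdot\,,\Z)$ put $g_*=\tilde g_*\beta^*$ and $g^*=\beta_*\tilde g^*$.
These maps are adjoint and preserve divisor classes, so they also preserve transcendental classes.

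\begin{Lemma}
\label{Lem:g}
\begin{enumerate}[(a)]
\item
The map $g_*:T(S)\to T(X')$ is bijective and multiplies the intersection form by $2$.
On $T(X')$ one has $g_*g^*=2$.
\item
Let $n\in\NS(S)^\vee$ and $t\in T(S)_\Q$.
If $g_*(n+t)$ is integral, then so is $n+t$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a)
For $v\in T(X')$ the class $\tilde g^*v$ is orthogonal to all curves, in particular to those contracted by $\beta$.
So $\tilde g^*v=\beta^*g^*v$ and $g_*g^*v=\tilde g_*\tilde g^*v=2v$.
As both transcendental lattices have rank two, also $g^*g_*=2$ on $T(S)$.
Hence $(g_*t)^2=t\cdot g^*g_*t=2t^2$.
The sublattice $g_*T(S)\subset T(X')$ therefore has determinant $-4d=\det T(X')$, so its index is one.

(b)
By \eqref{eq:proj} there is $t_0\in T(S)_\Q$ such that $n+t_0$ is integral.
Then $g_*(t-t_0)$ is integral, so it lies in $T(X')$.
By (a), $t-t_0\in T(S)$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:iso}}
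\label{ss:proof}

Choose a regular $2$-form $\omega\neq0$ on $X'$ defined over $H(d)$, and put $\eta=q^*\omega$.
Let $\sigma\in G_{H(d)}$.
Since $(X')^\sigma=X'$, we have three maps of degree two:
\[
\xymatrix{
X\ar@{-->}[dr]_{q} & A\ar@{-->}[d]^{p} & X^\sigma\ar@{-->}[dl]^{q^\sigma}\\
& X' &}
\]
Lemma \ref{Lem:g} applies to each of them.
By part (a) we can define an isometry
\[
\Phi:H^2(X,\Q)\to H^2(X^\sigma,\Q),\qquad n+t\mapsto n^\sigma+t',
\]
where $n\in\NS(X)_\Q$, $t\in T(X)_\Q$, and $t'\in T(X^\sigma)_\Q$ is determined by $q^\sigma_*t'=q_*t$.
It preserves ample classes.
From $\eta^\sigma=(q^\sigma)^*\omega$ we get $q^\sigma_*\eta^\sigma=2\omega=q_*\eta$.
Hence $\Phi(\eta)=\eta^\sigma$, and $\Phi$ respects the Hodge structures.

We claim that $\Phi$ preserves integrality.
Let $x=n+t$ be integral, so that $n\in\NS(X)^\vee$ and $t\in T(X)^\vee$.
By Lemma \ref{Lem:g}(a), $p_*^{-1}q_*$ is an isometry from $T(X)$ onto $T(A)$, so there is $s\in T(A)^\vee$ with $p_*s=q_*t$.
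By \eqref{eq:proj} there is $m\in\NS(A)_\Q$ such that $y=m+s$ is integral.
The class
\[
D=q_*x-p_*y=q_*n-p_*m
\]
is integral and lies in $\NS(X')_\Q$, so $D\in\NS(X')$.
Both $p$ and $m$ are fixed by $\sigma$ (Lemma \ref{Lem:A}).
Hence $D^\sigma=q^\sigma_*n^\sigma-p_*m$, and
\[
q^\sigma_*\Phi(x)=q^\sigma_*n^\sigma+p_*s=D^\sigma+p_*y.
\]
The right-hand side is integral, and $n^\sigma\in\NS(X^\sigma)^\vee$.
By Lemma \ref{Lem:g}(b), $\Phi(x)$ is integral as claimed.

Thus $\Phi$ embeds $H^2(X,\Z)$ into $H^2(X^\sigma,\Z)$.
It is onto, because both lattices are unimodular of rank $22$.
By Theorem \ref{Thm:Torelli} it is induced by an isomorphism $f_\sigma:X\to X^\sigma$, which satisfies \eqref{eq:f} by construction.
This proves Theorem \ref{Thm:iso}, and with it Theorem \ref{thm}.
\qed

\begin{Remark}
The class $D^\sigma$ need not equal $D$; it only has to be a divisor class.
This is why we never have to determine the Galois action on $\NS(X')$, which is the source of the field $H(4d)$ in the proof of \cite{HS}.
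\end{Remark}

\section{Galois action on divisors}
\label{s:Gal}

We now turn to Theorem \ref{thm2}.
Let $\pi:X\to Y$ be an Enriques quotient, and keep the models of $A$, $X'$, $X$ and $Y$ over $H(d)$ constructed above.
The singular K3 surfaces of discriminants $-3$ and $-4$ have no Enriques quotients \cite{Sert}, so $\OO^\times=\{\pm1\}$.
Recall also that $H(d)\subset H(4d)$.

\subsection{Two-torsion points}

We start with a standard fact from CM theory, for which we include a proof.

\begin{Lemma}
\label{Lem:2}
Every $\sigma\in G_{H(4d)}$ acts trivially on $A[2]$.
\end{Lemma}

\begin{proof}
As $\sigma$ commutes with $\OO$, it acts on the Tate module $\OO\otimes\Z_2$ of $E'$ as multiplication by a unit $u$.
Through $\phi$, it acts by the same $u$ on the Tate module of $E$, which is an $\OO\otimes\Z_2$-module by \eqref{eq:E}.
So it suffices to show that $u\equiv1\bmod 2$, that is, that $\sigma$ fixes the point $P=\frac12\in E'[2]$.

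Let $\Gamma,\Gamma'\subset\C$ be the preimages of $\langle P\rangle$ and $\langle P^\sigma\rangle$.
Each of $P$ and $P^\sigma$ generates $E'[2]$ over $\OO$, so $\OO\Gamma=\OO\Gamma'=\frac12\OO$.
The lattice $2\Gamma=\Z+2\OO$ is the order of discriminant $4d$, so $\sigma$ fixes $j(\C/\Gamma)$.
Hence $\C/\Gamma'\cong(\C/\Gamma)^\sigma\cong\C/\Gamma$, and $\Gamma'=\lambda\Gamma$ for some $\lambda\in\C^\times$.
It follows that $\lambda\OO=\OO$.
Thus $\lambda=\pm1$ and $P^\sigma=P$.
\end{proof}

\subsection{Cohomology modulo two}

For a surface $S$ over $H(d)$, the group $G_{H(d)}$ acts on
\[
\Lambda(S)=H^2_{\text{\'et}}(S_\C,\Z_2(1))\cong H^2(S,\Z)\otimes\Z_2,
\]
compatibly with divisor classes and the intersection form.
For $S=A,X,X'$ it therefore preserves $T(S)_2=T(S)\otimes\Z_2$.

\begin{Lemma}
\label{Lem:mod2}
Every $\sigma\in G_{H(4d)}$ acts trivially on $\Lambda(X)/2\Lambda(X)$.
\end{Lemma}

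\begin{proof}
On our model $X^\sigma=X$ and $\eta^\sigma=\eta$.
So $q^\sigma_*\eta=2\omega=q_*\eta$, and hence $q^\sigma_*=q_*$ on $T(X)$.
Since $\sigma\circ q_*=q^\sigma_*\circ\sigma$ and $\sigma\circ p_*=p_*\circ\sigma$, the isometry
\[
p_*^{-1}q_*:T(X)_2\to T(A)_2
\]
commutes with $\sigma$.

Let $S$ be $A$ or $X$.
Then $\sigma-1$ kills $\NS(S)$, so $(\sigma-1)\Lambda(S)=(\sigma-1)T(S)_2^\vee$ by \eqref{eq:proj}.
As $T(S)_2$ is primitive in $\Lambda(S)$, the action of $\sigma$ on $\Lambda(S)/2\Lambda(S)$ is trivial if and only if
\[
(\sigma-1)T(S)_2^\vee\subset 2T(S)_2.
\]
By the first paragraph, this condition is the same for $X$ as for $A$.
It holds for $A$ by Lemma \ref{Lem:2}, because $\Lambda(A)/2\Lambda(A)=\bigwedge^2\Hom(A[2],\Z/2\Z)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

We have $\NS(Y)=H^2(Y,\Z)\cong\Z^{10}\oplus\Z/2\Z$, and the push-forward $\pi_*:H^2(X,\Z)\to H^2(Y,\Z)$ is surjective \cite[\S3]{B}.
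Since $\pi$ is defined over $H(d)$, the Galois module $\NS(Y)/2\NS(Y)$ is a quotient of $\Lambda(X)/2\Lambda(X)$.

Let $\sigma\in G_{H(4d)}$ and $D\in\NS(Y)$.
By Lemma \ref{Lem:mod2}, $D^\sigma-D\in2\NS(Y)$.
On the other hand $\sigma$ acts trivially on $\NS(X)$, so
\[
2(D^\sigma-D)=\pi_*\pi^*(D^\sigma-D)=0.
\]
The group $2\NS(Y)$ is torsion-free, and we conclude that $D^\sigma=D$.
\qed

\begin{Remark}
In general $H(4d)$ cannot be replaced by $H(d)$ in Theorem \ref{thm2}; see \cite[Ex.~6.10 and Cor.~6.14]{HS}.
\end{Remark}

\end{document}
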